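\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\X}{\mathfrak X}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\T}{\mathcal T}
\newcommand{\Cal}{\operatorname{Cal}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Calkin Algebras of $\ell_1$ Preduals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tarbard constructed $\ell_1$ preduals with Calkin algebras $\R[s]/(s^k)$ and
$\ell_1(\N_0)$, the former being hereditarily indecomposable (HI). We prove a general
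realisation theorem for $\ell_1$ preduals. It shows that every unital Banach algebra which
is finite dimensional or isomorphic to $\ell_1$ is the Calkin algebra of such a space, and
that the space can be HI exactly when the algebra is local. Every separable Banach space is
the quotient of the strictly singular by the compact operators on an HI $\ell_1$ predual.
A separable unital $C^*$-algebra is the Calkin algebra of an $\ell_1$ predual if and only
if it is subhomogeneous. We also exhibit a separable commutative local algebra which is not
the Calkin algebra of any $\ell_1$ predual.
\end{abstract}

\section{Introduction}

\subsection{Historical background}

Gowers and Maurey \cite{GM1} found the first space with \emph{few operators}: each operator
on it is a scalar plus a strictly singular operator. Argyros and Haydon \cite{AH} combined
their method with that of Bourgain and Delbaen \cite{BD} to obtain an HI space with dual
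$\ell_1$ and \emph{very few operators}, meaning that each operator is a scalar plus a
compact operator. They asked whether, for such $\ell_1$ preduals, the first property forces
the second. Tarbard \cite{T1,T2} showed that it does not, by constructing HI $\ell_1$
preduals with Calkin algebra $\R[s]/(s^k)$. In \cite{T2} he also obtained an $\ell_1$
predual with Calkin algebra $\ell_1(\N_0)$, and asked which algebras are Calkin algebras.

Many examples have followed. They include the finite dimensional semisimple complex
algebras \cite{KL}, the algebras $C(K)$ for $K$ compact metric \cite{MPZ,Mot}, algebras of
diagonal operators \cite{MPT}, reflexive algebras \cite{MPB} and the unitisation of
$\mathcal K(c_0)$ \cite{MPu}. Liu and Shen have realised all bounded inverse limits of
finite dimensional algebras along metric quotient maps, among them every finite dimensional
algebra and the $\ell_1$ algebras of free monoids \cite{LS1}. They have also realised
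triangular algebras with two characters and a prescribed dual space as radical \cite{LS2}.
Their realisation theorems do not ask that the space be HI or have dual $\ell_1$.
Obstructions appear in \cite{HK,AA}.

Here we keep Tarbard's requirement that the dual be $\ell_1$, which turns out to be a real
restriction on the algebra. Our main theorem, stated in Section~\ref{s:main}, leads to the
following.

\begin{thm}\label{t:intro}
\begin{enumerate}
\item Every unital Banach algebra $A$ which is finite dimensional, or isomorphic to $\ell_1$
as a Banach space, is the Calkin algebra of an $\ell_1$ predual. The predual can be chosen
HI if and only if $A$ is local.
\item For every separable Banach space $W$ there is an HI $\ell_1$ predual $\X$ with few
operators such that $\mathcal{SS}(\X)/\mathcal K(\X)$ is isomorphic to $W$ and has zero
multiplication.
\item There is a separable commutative local algebra, with radical of cube zero, which is not
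the Calkin algebra of any $\ell_1$ predual.
\item A separable unital $C^*$-algebra is the Calkin algebra of an $\ell_1$ predual if and
only if it is subhomogeneous.
\end{enumerate}
\end{thm}

\subsection{Overview}

We state the main theorem and deduce its corollaries before turning to the construction.
Weights, rapidly increasing sequences, exact vectors, dependent sequences and decomposition
by weight are adapted from \cite{AH}, and rest on \cite{GM1}. Building an algebra of
operators into the norming set comes from \cite{GM2,T2}. Labelling nodes by points of a
compact space, converging along each chain, is an idea of Motakis \cite{Mot}. Module-valued
nodes, created by a schedule of requests, are used in \cite{LS1}.

Our modules need not have finite dimensional quotients. We therefore damp them
geometrically, as in interpolation constructions, and allow the action to raise ranks. The
central estimate is Proposition~\ref{p:key}(iii). It takes the place of the fixed point
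argument in \cite{GM2,T2} and also gives the HI property.

\subsection{Notation}

The scalar field $\K$ is $\R$ or $\mathbb C$. We write
$\Cal(X)=\mathcal L(X)/\mathcal K(X)$, and $\mathcal{SS}(X)$ for the strictly singular
operators. An \emph{$\ell_1$ predual} is a space whose dual is isomorphic to $\ell_1$.
Banach algebras are identified up to bicontinuous isomorphism. An algebra is \emph{local} if
its non-invertible elements form an ideal; this is then its radical, and contains every
proper left ideal. A $C^*$-algebra is \emph{subhomogeneous} if the dimensions of its
irreducible representations are bounded.

\section{The Main Theorem}\label{s:main}

\begin{defn}
A \emph{system} consists of a non-empty compact metric space $K$, a space $L$ equal to
$\ell_1$ or some $\ell_1^n$, with unit vector basis $(u_i)$, and a collection of
\emph{arrows}. An arrow $\psi\colon y\to x$ is an operator $\psi$ on $L$ together with an
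ordered pair of points $y,x\in K$.

The \emph{commutant} of the system is the set $A$ of uniformly bounded families
$a=(a_x)_{x\in K}$ of operators on $L$, written on the right, such that $x\mapsto ua_x$ is
norm continuous for every $u\in L$ and
\[
\psi(ua_y)=(\psi u)a_x\qquad(u\in L)
\]
for every arrow $\psi\colon y\to x$. It is a unital Banach algebra, with
$u(aa')_x=(ua_x)a'_x$ and $\|a\|=\sup_x\|a_x\|$.

The system is \emph{cocompact} if there are a compact set $U\subseteq L$ and a constant $C$
such that, for all $x$ and $i$, some arrow $\psi\colon y\to x$ has $\|\psi\|\le C$ and
$u_i\in\psi(U)$.
\end{defn}

In examples $L$ may be given any equivalent norm. If $L$ is finite dimensional and the
identity operators $x\to x$ are arrows, the system is automatically cocompact.

A family $(N_x)_{x\in K}$ of linear subspaces of $L^*$ will be called \emph{invariant} if
$\psi^*N_x\subseteq N_y$ for each arrow $\psi\colon y\to x$, and if $\vp\in N_x$ whenever
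$x_n\to x$, $\vp_n\in N_{x_n}$ and $\vp_n\to\vp$ weak*.

\begin{thm}\label{t:main}
Let $A$ be the commutant of a cocompact system. There is a separable $\mathscr L_\infty$
space $\X$ with the following properties.
\begin{enumerate}
\item $\X^*$ is isomorphic to $\ell_1$.
\item $\Cal(\X)$ is isomorphic to $A$ as a Banach algebra.
\item If any two non-zero invariant families have non-zero intersection at some point of
$K$, then $\X$ is HI.
\end{enumerate}
\end{thm}

\section{Corollaries of the Main Theorem}

Every operator on a real or complex HI space is strictly singular or Fredholm \cite{GM1}.
Thus the Calkin algebra of an HI space $X$ is local, with radical
$\mathcal{SS}(X)/\mathcal K(X)$. We use this in the next two subsections.

\subsection{Algebras isomorphic to $\ell_1$}

\begin{proof}[Proof of Theorem~\ref{t:intro}(1)]
Let $K$ be a point, identify $L$ with $A$, and take the left multiplications as arrows. The
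system is cocompact with $U=\{1\}$, and its commutant consists of the right multiplications,
so is $A$.

By the Krein--\v Smulian theorem a non-zero invariant family is a weak* closed subspace of
$A^*$. It is therefore the annihilator of a proper closed left ideal. If $A$ is local, it
contains the annihilator of the radical, and Theorem~\ref{t:main}(3) applies. The necessity
of locality was noted above.
\end{proof}

When $A$ is finite dimensional, the construction makes $A$ itself act on $\X$. So
$A=\R[s]/(s^k)$ gives all the properties of Tarbard's space $\X_k$, including the nilpotent
operator.

\begin{cor}
\begin{enumerate}
\item For each countable monoid $S$, in particular each countable group, $\ell_1(S)$ is the
Calkin algebra of an $\ell_1$ predual.
\item There is an HI $\ell_1$ predual with few operators which carries a strictly singular
operator no non-zero polynomial of which is compact.
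\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is a special case. For (2), use the local convolution algebra
$\ell_1(\N_0,e^{-n^2})$ and lift its generator.
\end{proof}

Part (1) addresses \cite[Problem 3]{Mot}, which asks which semigroup algebras are Calkin
algebras.

\subsection{Radicals of square zero}

\begin{proof}[Proof of Theorem~\ref{t:intro}(2)]
Let $L$ have basis $u_0,u_1,u_2$ and let $K=B_{W^*}\times B_{W^*}$, with the weak* topology.
For $x=(\phi_1,\phi_2)$ let $L_x$ be the module over $\K1\oplus W$, where $W^2=0$, defined by
\[
u_0w=\phi_1(w)u_1+\phi_2(w)u_2,\qquad u_1w=u_2w=0 .
\]
The arrows $y\to x$ are the module maps $L_y\to L_x$. The commutant contains a copy of
$\K1\oplus W$, and we show that it contains nothing else.

Let $a$ be in the commutant. Every operator is an arrow $0\to0$, so $a_0$ is a scalar, which
we may take to be $0$. Operators with range in $[u_1,u_2]$ are arrows $0\to x$, and operators
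vanishing on $[u_1,u_2]$ are arrows $x\to0$. Hence $u_1a_x=u_2a_x=0$ and
$F(x):=u_0a_x\in[u_1,u_2]$.

If $\beta$ is a $2\times2$ matrix and $x,\beta x\in K$, then $1\oplus\beta$ is an arrow
$x\to\beta x$, so $F(\beta x)=\beta F(x)$. Taking matrices with zero second row, we find
$F(\phi_1,\phi_2)=f(\phi_1)u_1+f(\phi_2)u_2$, where $f$ is the restriction to $B_{W^*}$ of a
linear functional. Since $f$ is weak* continuous on the ball, it is given by an element
of $W$.

Now let $(N_x)$ be invariant and $0\ne\vp\in N_x$. If $\vp$ does not vanish on $[u_1,u_2]$,
an arrow $0\to x$ pulls it back to a non-zero element of $N_0$. Otherwise the arrows
$1\oplus\ve^{-1}I\colon\ve x\to x$ show that $\vp\in N_{\ve x}$ for $0<\ve<1$, whence
$\vp\in N_0$. As all operators are arrows $0\to0$, in either case $N_0=L^*$. So $\X$ is HI,
and $\mathcal{SS}(\X)/\mathcal K(\X)$ is the radical $W$.
\end{proof}

\subsection{An obstruction}

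\begin{prop}\label{p:obs}
Let $X$ be an $\ell_1$ predual. There is $c>0$ such that, if
$R,S\colon\ell_2^n\to\Cal(X)$ are linear, $t\in\Cal(X)$ and
$S(\eta)R(\xi)=(\sum_i\xi_i\eta_i)\,t$ for all $\xi,\eta$, then
$\|R\|\|S\|\ge c\sqrt n\,\|t\|$.
\end{prop}

\begin{proof}
Since $X^*$ has a basis, $X$ has a shrinking basis \cite{JRZ}. Let $T$ lift $t\neq0$.
Restricting $T$ to tails of the basis, we find a weakly null sequence $(z_k)$ in $B_X$ with
$\|Tz_k\|\ge2c_1\|t\|$, where $c_1>0$ depends only on $X$. Take norming functionals for
$Tz_k$, pass to a weak* convergent subsequence, subtract the limit and halve. This gives a
weak* null sequence $(f_k)$ in $B_{X^*}$ with $\ip{f_k}{Tz_k}\to\lambda$, where
$|\lambda|\ge c_1\|t\|$.

Let $\tilde R,\tilde S$ be linear lifts of $R,S$. The operators
$\xi\mapsto\tilde R(\xi)z_k$ from $\ell_2^n$ to $X$ and
$z\mapsto(\ip{f_k}{\tilde S(e_i)z})_i$ from $X$ to $\ell_2^n$ have norms at most
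$\|R\|+o(1)$ and $\|S\|+o(1)$. Their composition tends to $\lambda I$. Taking adjoints
factorises the identity of $\ell_2^n$ through $X^*$. By Grothendieck's theorem, any
factorisation of this identity through $\ell_1$ has constant at least $\sqrt n/K_G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:intro}(3)]
Give $\ell_2\oplus_1\K t$ the product
$(\xi+\lambda t)(\eta+\mu t)=(\sum_i\xi_i\eta_i)t$ and adjoin an identity. By
Proposition~\ref{p:obs}, this algebra does not even embed in the Calkin algebra of an
$\ell_1$ predual.
\end{proof}

\subsection{$C^*$-algebras and further examples}

\begin{proof}[Proof of Theorem~\ref{t:intro}(4)]
Suppose that $A$ has an irreducible representation of dimension at least $n$. By Kadison's
transitivity theorem, $M_n$ is a quotient of a $C^*$-subalgebra of $A$. The cone
$C_0((0,1],M_n)$ is projective \cite{Lor}, so evaluation at $1$ lifts to a $*$-homomorphism
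$\rho$ of the cone into $A$. With $f(s)=s$, put
\[
R(\xi)=\rho\Big(f\otimes\sum\xi_ie_{i1}\Big),\quad
S(\eta)=\rho\Big(f\otimes\sum\eta_ie_{1i}\Big),\quad t=\rho(f^2\otimes e_{11}).
\]
Then $\|R\|,\|S\|\le1=\|t\|$. If $A$ is the Calkin algebra of an $\ell_1$ predual,
Proposition~\ref{p:obs} therefore bounds $n$.

Conversely, let the irreducible representations of $A$ have dimension at most $d$, and put
$n=d!$. Let $K$ be the compact metrisable space of unital $*$-homomorphisms $A\to M_n$,
acting on row vectors, and let the arrows be the intertwiners. The commutant $\hat A$ is a
$C^*$-subalgebra of $C(K,M_n)$ containing a copy of $A$.

Each irreducible representation of $\hat A$ is a subrepresentation of evaluation at some $x$.
It remains irreducible on $A$, because $a_x\in x(A)''=x(A)$ for $a\in\hat A$. An equivalence
between two such restrictions extends by zero to an arrow, so is an equivalence for $\hat A$.
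A $C^*$-subalgebra of a type I algebra on which irreducible representations stay irreducible,
and inequivalent ones stay inequivalent, is the whole algebra \cite[\S11.1]{Dix}. So
$\hat A=A$. (This is a form of Takesaki's duality \cite{Tak}.)
\end{proof}

\begin{cor}
The disc algebra is the Calkin algebra of an $\ell_1$ predual.
\end{cor}

\begin{proof}
We use a familiar argument from non-commutative function theory. Let $K$ be the set of
contractions on $L=\mathbb C^2$, with the intertwiners as arrows. By von Neumann's
inequality, $f\mapsto(f(x))_{x\in K}$ embeds the disc algebra in the commutant.

If $a$ is in the commutant, then $a_{zI}=f(z)I$ for a continuous function $f$ on the closed
disc. Arrows $zI\to x$ with range in an eigenspace show that $a_x=f(x)$ whenever $x$ has
distinct eigenvalues. For $x=\left(\begin{smallmatrix}z&\ve\\0&w\end{smallmatrix}\right)$,
the corner entry of $a_x$ is $\ve(f(w)-f(z))/(w-z)$. Continuity as $w\to z$ makes $f$
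holomorphic in the open disc, and $a_x=f(x)$ for all $x$ by density.
\end{proof}

For an example with both $K$ and $\dim L$ infinite, let a countable group $G$ act on $K$ on
the right. Take $L=\ell_1(G)$, with the left translations $\lambda_g\colon xg\to x$ as arrows.
The commutant is the crossed product $C(K,\ell_1(G))$, a function $t$ acting by
$u_ga_x=\lambda_gt(xg)$.

\section{The Basic Construction}

Fix a cocompact system with commutant $A$. Since
$\|a\|\le C\sup\{\|va_y\|:v\in U,\ y\in K\}$, the algebra $A$ embeds in $C(U\times K,L)$ and
is separable. Choose a dense unital subalgebra $\mathcal A$ which is the union of an
increasing sequence of finite dimensional subspaces, and let $B_p$ be the unit ball of the
$p$th of these. Put
\[
n_0=1,\quad m_1=8,\quad n_j=(6n_{j-1})^{3m_j},\quad m_{j+1}=n_j^2,\quad
\ve_p=4^{-p}/n_{p+1}.
\]

We shall use an increasing sequence of subspaces $L_p$ of $L$, each spanned by a finite
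initial segment of the basis, and together containing every $u_i$. We write $P_p$ for the
basis projection onto $L_p$, $D_p$ for the unit ball of $L_p$, and $\ell(i)$ for the least
$p$ with $u_i\in L_p$.

\begin{lem}\label{l:flag}
The $L_p$ can be chosen so that the following hold for all $p$ and all $x\in K$.
\begin{enumerate}
\item[(a)] $\|(I-P_{p+1})(ua_x)\|\le\ve_p$ for $u\in D_p$ and $a\in B_p$.
\item[(b)] If $u_i\in L_p$, there are $y\in K$, $v\in U$ and an operator
$\psi\colon L\to L_{p+1}$ with $\|\psi\|\le C$, $\psi v=u_i$ and
$\|\psi(ua_y)-(\psi u)a_x\|\le\ve_p$ for $u\in D_p$ and $a\in B_p$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $L_p$ is chosen. The vectors $ua_x$ in (a) form a compact set, so (a) holds if
$L_{p+1}$ is large. For (b), take an arrow into $x_0$ given by cocompactness and follow it by
a long basis projection. The resulting operator works for all $x$ in a neighbourhood of
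$x_0$. Finitely many such neighbourhoods cover $K$.
\end{proof}

The pseudometrics $\rho_p(x,y)=\sup\{\|ua_x-ua_y\|:u\in D_p,\ a\in B_p\}$ are continuous and
increase with $p$.

\subsection{The columns}

Let $\Gamma$ be the set of pairs $(\gamma,i)$, where $\gamma\in\N$ and $i$ indexes the basis
of $L$. We call $\gamma$ a \emph{node}, and the pairs with first entry $\gamma$ its
\emph{column}. Let $d_{\gamma,i}$ and $d^*_{\gamma,i}$ be the unit vectors of $c_0(\Gamma)$
and $\ell_1(\Gamma)$, and put
\[
e_\gamma(u_i)=2^{(\ell(i)-\gamma)^+}d^*_{\gamma,i}.
\]
Thus $e_\gamma$ identifies a weighted $\ell_1$ subspace of $L$ with the functionals on column
$\gamma$, and is an isometry on $L_\gamma$. By Lemma~\ref{l:flag}(a) and
$\ve_{p+1}\le\ve_p/4$, for $u\in D_p$, $a\in B_p$ and $x\in K$ we have
\begin{equation}\label{e:tail}
\big\|e_\gamma\big((I-P_{p+1})(ua_x)\big)\big\|_{\ell_1}
\le2^{(p-\gamma)^+}\sum_{p'\ge p}2^{p'+2-p}\ve_{p'}\le2^{(p-\gamma)^+}\,8\ve_p .
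\end{equation}
Hence $\|e_\gamma(ua_x)\|_{\ell_1}\le3\cdot2^{(p-\gamma)^+}$.

Each node will receive a point $x_\gamma\in K$, and we define
$e_\gamma(u)a=e_\gamma(ua_{x_\gamma})$. Whatever points are chosen, for $a\in B_q$ we get
\begin{equation}\label{e:three}
\|d^*_{\gamma,i}a\|_{\ell_1}\le3\quad\text{unless }\gamma<q\text{ and }\ell(i)<q,
\end{equation}
and the finitely many remaining norms are finite. So $\mathcal A$ acts on the right of
$\ell_1(\Gamma)$ by bounded operators which preserve columns. For fixed $a,\gamma,i'$,
\begin{equation}\label{e:decay}
\ip{d^*_{\gamma,i}a}{d_{\gamma,i'}}=O(2^{-\ell(i)}).
\end{equation}
These operators are therefore the adjoints of a left action on $c_0(\Gamma)$, with
$\ip f{az}=\ip{fa}z$.

\subsection{The nodes}

Each node $\gamma$ has a \emph{weight} $j(\gamma)\le\gamma$ and is either a \emph{root}, of
age $0$, or a \emph{successor}. A successor has a predecessor $\gamma^-<\gamma$ of the same
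weight and of age one less, and carries an operator $b_\gamma\colon L\to\ell_1(\Gamma)$.

A \emph{chain} of length $l\ge1$ is a sequence $\xi=(\xi_0,\dots,\xi_l)$ with
$\xi_r^-=\xi_{r-1}$ for $1\le r\le l$; the node $\xi_0$ need not be a root. If its weight is
$j$, its \emph{map} is
\[
g_\xi=\sum_{r=1}^l\big(e_{\xi_r}+m_j^{-1}b_{\xi_r}\big)P_{\xi_0}\colon L\to\ell_1(\Gamma).
\]
We write $g_\gamma$ for the map of $(\gamma^-,\gamma)$. On $c_0(\Gamma)$ we have the
increasing sequence of equivalent norms
\[
\|z\|_{[q]}=\max\big\{\|z\|_\infty,\ \sup\{|\ip{g_\xi(u)}z|:\xi_l\le q,\ \|u\|\le1\}\big\}.
\]
The same symbols denote the dual norms on $\ell_1(\Gamma)$, which decrease with $q$.

A node $\gamma$ \emph{lies over} $x\in K$ if $\rho_{\eta^-}(x_\eta,x)\le\ve_{\eta^-}$ for
every successor $\eta$ which is $\gamma$ or an ancestor of $\gamma$. A chain lies over $x$ if
its last node does.

The nodes are defined recursively, together with finite sets
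$\Gamma_1\subseteq\Gamma_2\subseteq\cdots$ of $\Gamma$. A successor $\gamma$ with
$\gamma^-=s$ must satisfy the following.
\begin{enumerate}
\item[(N1)] Its age is at most $n_{j(s)}$, and it lies over some point of $K$.
\item[(N2)] The matrix of $b_\gamma$ has finitely many non-zero entries, all rational
(in $\mathbb Q+i\mathbb Q$ if $\K=\mathbb C$). For every $u$, the functional $b_\gamma(u)$ is
supported in $\Gamma_{\gamma-1}\setminus\Gamma_s$ and $\|b_\gamma(u)\|_{[\gamma-1]}\le\|u\|$.
\item[(N3)] $\|b_\gamma(u)a-b_\gamma(ua_{x_\gamma})\|_{[\gamma-1]}\le2\ve_s$ for $u\in D_s$
and $a\in B_s$.
\item[(N4)] If $j(s)$ is odd, $b_\gamma$ is the map of a chain of weight $2s$ ending before
$\gamma$.
\end{enumerate}
Fix a countable dense set $K_0\subseteq K$. A \emph{request} asks either for a root with a
given weight and a given point of $K_0$, or for a successor of a given node with a given
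point of $K_0$ and a given finite rational matrix. List the requests so that each occurs
infinitely often. At stage $q$ we grant the $q$th request if the resulting node $q$ obeys the
rules above. Otherwise $q$ becomes a root of weight $1$, with any point.

We then choose a finite set $\Gamma_q\supseteq\Gamma_{q-1}$, contained in the first $q$
columns and containing all $(\gamma,i)$ with $\gamma,\ell(i)\le q$. Write $Q_q$ for
restriction to $\Gamma_q$, both of vectors and of functionals. By \eqref{e:three} and
compactness, we can take $\Gamma_q$ so large that, for $a\in B_q$, $\|u\|\le1$ and all
$(\gamma,i)$,
\begin{equation}\label{e:cut}
\|(I-Q_q)(d^*_{\gamma,i}a)\|_{\ell_1}\le3,\qquad
\sum_{\text{successors }\eta\le q}\|(I-Q_q)(g_\eta(u)a)\|_{\ell_1}\le1 .
\end{equation}
This completes stage $q$. Observe that $g_\gamma(u)$ is supported in
$\Gamma_\gamma\setminus\Gamma_{\gamma^-}$, and that a chain of weight $h$ has $\xi_0\ge h$.

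\subsection{The space $\X$}

Put $\|z\|=\sup_q\|z\|_{[q]}$. Let $z$ be supported in $\Gamma_q$, let $\xi$ be a chain of
weight $j$, and let $u\in D_{\xi_0}$. Among the terms with $\xi_r>q$, only
$m_j^{-1}b_{\xi_r}(u)$ for the first such $r$ can act on $z$. Therefore
\begin{equation}\label{e:split}
|\ip{g_\xi(u)}z|\le\Big|\sum_{r\ge1,\ \xi_r\le q}\ip{g_{\xi_r}(u)}z\Big|
+m_j^{-1}\|z\|_{[\xi_l]} .
\end{equation}
It follows that $\|z\|\le2\|z\|_{[q]}$ for such $z$. Consequently, for all $z\in c_0(\Gamma)$
and $f\in\ell_1(\Gamma)$,
\begin{equation}\label{e:proj}
\|Q_qz\|\le2\|z\|_{[q]},\qquad \|f\|\le\|f\|_{[q]}\le2\|f\|+\|(I-Q_q)f\|_{\ell_1},
\end{equation}
where $\|f\|$ is the dual norm with respect to finitely supported vectors.

We define $\X$ to be the closure of the finitely supported vectors in the Banach space
$\{z\in c_0(\Gamma):\|z\|<\infty\}$. The $Q_q$ define a finite dimensional decomposition
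(FDD) of $\X$. If $z$ is supported in $\Gamma_q\setminus\Gamma_{q-1}$, then
$\|z\|_{[q]}=\|z\|_\infty$, and so
\begin{equation}\label{e:top}
\|z\|\le2\|z\|_\infty .
\end{equation}

\begin{prop}\label{p:Linf}
$\X$ is an $\mathscr L_\infty$ space, and the finitely supported functionals span a subspace
of $\X^*$ isomorphic to $\ell_1$.
\end{prop}

\begin{proof}
If $\gamma$ is a successor and $\ell(i)\le\gamma^-$, let $h_{\gamma,i}=g_\xi(u_i)$, where
$\xi$ is the longest chain ending at $\gamma$ with $\xi_0\ge\ell(i)$. Otherwise let
$h_{\gamma,i}=d^*_{\gamma,i}$. For $(\gamma,i)\in\Gamma_q$, this functional is supported in
$\Gamma_q$ and differs from $d^*_{\gamma,i}$ only on earlier columns. So
$z\mapsto(\ip{h_{\gamma,i}}z)_{(\gamma,i)\in\Gamma_q}$ is a bijection of $Q_q\X$ onto
$\ell_\infty(\Gamma_q)$.

Let $z\in Q_q\X$ and let $H$ be the norm of its image; clearly $H\le\|z\|$. If $\xi_l\le q$
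and $\ell(i)\le\xi_0$, then $g_\xi(u_i)$ is $h_{\xi_l,i}$ or $h_{\xi_l,i}-h_{\xi_0,i}$. Hence
$|\ip{g_\xi(u)}z|\le2H$ for $\|u\|\le1$. Each $d^*_{\gamma,i}$ is either $h_{\gamma,i}$ or
$g_\gamma(u_i)-m_{j(\gamma)}^{-1}b_\gamma(u_i)$, so
$\|z\|_\infty\le2H+\|z\|_{[q]}/8$. Thus $\|z\|\le2\|z\|_{[q]}\le6H$. This proves the first
assertion, and shows by duality that the $h_{\gamma,i}$ are equivalent to the usual basis of
$\ell_1$.
\end{proof}

\begin{lem}\label{l:mod}
Let $\xi$ be a chain over $x$ with $p:=\xi_0-1\ge1$. For $u\in D_p$ and $a\in B_p$,
\[
\|g_\xi(u)a-g_\xi(ua_x)\|_{[\xi_l]}\le11\cdot4^{-p}.
\]
\end{lem}

\begin{proof}
Let $j$ be the weight of $\xi$. Fix $\gamma=\xi_r$ with $r\ge1$, and put
$G=e_\gamma+m_j^{-1}b_\gamma$. By (N3), replacing $G(u)a$ with $G(ua_{x_\gamma})$ costs at
most $\ve_p$. Replacing this with $GP_{p+1}(ua_{x_\gamma})$ costs at most $9\ve_p$, by
\eqref{e:tail} and Lemma~\ref{l:flag}(a). Changing $x_\gamma$ to $x$ then costs at most
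$2\ve_{\gamma^-}\le\ve_p$. There are at most $n_j\le n_{p+1}$ values of $r$.
\end{proof}

\begin{prop}
$\mathcal A$ acts on $\X$ by bounded operators, and this action induces a unital homomorphism
$\theta\colon A\to\Cal(\X)$ of norm at most $16$.
\end{prop}

\begin{proof}
By \eqref{e:decay} and \eqref{e:top}, the series $\sum_q(Q_q-Q_{q-1})ad_{\gamma,i}$ (with
$Q_0=0$) converges absolutely in $\X$. So $a$ maps finitely supported vectors into $\X$. It
now suffices to show, for $a\in B_q$ and $T=a(I-Q_q)$, that
$\|Tz\|_{[n]}\le16\|z\|_{[n]}$ for all $n>q$.

By \eqref{e:cut}, $\|Tz\|_\infty\le3\|z\|_\infty$. Consider $\ip{g_\xi(u)}{Tz}$, where
$\xi_l\le n$ and $u\in D_{\xi_0}$. The terms with $\xi_r\le q$ contribute at most
$\|z\|_\infty$, again by \eqref{e:cut}. The first term with $\xi_r>q$ contributes at most
$3\|z\|_\infty+\|Tz\|_{[n]}/8$.

The remaining terms, if any, form a chain $\eta$ with $\eta_0>\max\{q,\xi_0\}$, which lies
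over some $x$. Since $g_\eta(ua_x)$ annihilates $Q_qz$, Lemma~\ref{l:mod} and \eqref{e:proj}
bound their contribution by
\[
|\ip{g_\eta(ua_x)}z|+3\|(I-Q_q)z\|_{[n]}\le10\|z\|_{[n]}.
\]
Altogether $\|Tz\|_{[n]}\le14\|z\|_{[n]}+\|Tz\|_{[n]}/8$, as required.
\end{proof}

\section{Rapidly Increasing Sequences}

Let $\|z\|_{(h)}$ be the supremum of $|\ip{g_\xi(u)}z|$ over chains of weight $h$ and
$\|u\|\le1$. A \emph{block with range in $(p,q]$} is a vector supported in
$\Gamma_q\setminus\Gamma_p$. A bounded, coordinatewise null sequence differs by a norm null
sequence from a sequence of blocks whose ranges tend to infinity.

\begin{defn}
A coordinatewise null sequence $(z_k)$ is a \emph{$c$-RIS} if $\limsup\|z_k\|\le c$ and
$\limsup_k\|z_k\|_{(h)}\le c/m_h$ for every $h$. It is a \emph{RIS} if this holds for some
$c$.

Blocks $z_1,\dots,z_n$ with ranges in successive intervals $(p_{k-1},p_k]$ form a
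\emph{finite RIS} if $\|z_k\|\le1$ and $\|z_k\|_{(h)}\le1/m_h$ for $h\le p_{k-1}$.
\end{defn}

Let $z_1,\dots,z_n$ be successive blocks of norm at most $1$, and write
$z_I=\sum_{k\in I}z_k$ for an interval $I$. Then $\|z_I\|_\infty\le1$ and
\begin{equation}\label{e:pieces}
\|z_I\|_{(h)}\le2n_h+m_h^{-1}\max\sum_{r\le n_h}\|z_{I_r}\|,
\end{equation}
the maximum being over disjoint subintervals $I_r$ of $I$. Indeed, in a chain of weight $h$
each $e_{\xi_r}(u)$ contributes at most $1$. Each $b_{\xi_r}(u)$ acts only on the blocks
whose ranges lie in $(\xi_{r-1},\xi_r]$, and on at most two others.

For a finite RIS we also have
\begin{equation}\label{e:ris}
\|z_I\|_{(h)}\le1+|I|/m_h .
\end{equation}
This is because chains of weight $h$ annihilate $z_k$ when $p_k\le h$, and at most one $k$
has $p_{k-1}<h<p_k$.

\begin{lem}\label{l:basic}
Let $z_1,\dots,z_{n_j}$ be a finite RIS with sum $z$, and let $\beta\ge m_j^{-2}$. Suppose
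$\|z_I\|_{(j)}\le6+\beta|I|$ for all intervals $I$. Then $\|z\|\le3\beta n_j$, and
$\|z\|_{(h)}\le3\beta n_j/m_h$ for $h<j$.
\end{lem}

\begin{proof}
Put $\nu=6n_{j-1}$. We claim that $\|z_I\|\le\nu^l+(\beta+2^{-l})|I|$ for all $I$ and all
$l\ge0$. This is trivial for $l=0$. If it holds for $l$, then \eqref{e:pieces} gives
\[
\|z_I\|_{(h)}\le\nu^{l+1}+m_h^{-1}(\beta+2^{-l})|I|\qquad(h<j).
\]
The hypothesis deals with $h=j$, and \eqref{e:ris} with $h>j$, since then $m_h\ge m_j^2$. So
the claim holds for $l+1$. Now take $l=m_j$, noting that $2^{-l}\le\beta$ and
$\nu^{l+1}\le n_j/m_j^3\le\beta n_j/m_j$.
\end{proof}

We call a block $w$ \emph{$j$-exact} if
\[
\|w\|\le3,\qquad\|w\|_\infty\le1/m_j,\qquad
\|w\|_{(h)}\le3/\min\{m_h,m_j\}\quad(h\ne j).
\]
By \eqref{e:ris} and Lemma~\ref{l:basic} with $\beta=1/m_j$, the vector
$m_jn_j^{-1}\sum z_k$ is $j$-exact for every finite RIS of length $n_j$.

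\begin{lem}\label{l:dep}
Let $\xi$ be a chain of odd weight $j$ and length $n_j$, and let $\alpha\ge3/m_j$. For each
$r$ let $w_r$ be a $2\xi_{r-1}$-exact block with range in $(\xi_{r-1},\xi_r]$, such that
$|\ip{b_{\xi_r}(u)}{w_r}|\le\alpha$ for $u\in D_{\xi_{r-1}}$. Then $w=m_jn_j^{-1}\sum w_r$
satisfies $\|w\|\le3\alpha$, and $\|w\|_{(h)}\le3\alpha/m_h$ for $h<j$.
\end{lem}

\begin{proof}
The $w_r/3$ form a finite RIS. By Lemma~\ref{l:basic} with $\beta=\alpha/(3m_j)$, it is
enough to prove $|\ip{g_\eta(u)}{w_I}|\le3+\alpha|I|/m_j$ for each chain $\eta$ of weight $j$
and each $u\in D_{\eta_0}$.

All the weights $2\xi_{r-1}$ and $2\eta_{i-1}$ exceed $j$. So the terms $e_{\eta_i}(u)$
contribute at most $n_j/m_{j+1}\le1$. Now consider the terms
$m_j^{-1}\ip{b_{\eta_i}(u)}{w_r}$, of which there are three kinds.
\begin{itemize}
\item If $\eta_{i-1}\ne\xi_{r-1}$, then (N4) and exactness give
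$|\ip{b_{\eta_i}(u)}{w_r}|\le3/m_{j+1}=3/n_j^2$. These pairs contribute at most $1$.
\item The pairs with $\eta_i=\xi_r$ contribute at most $\alpha|I|/m_j$.
\item At most one pair has $\eta_{i-1}=\xi_{r-1}$ and $\eta_i\ne\xi_r$, since chains which
have separated cannot meet again. It contributes at most $3/m_j\le1$. \qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{p:test}
Let $T$ be an operator from $\X$ to a Banach space, with $Tz_k\to0$ for every RIS $(z_k)$.
Then $Tz_k\to0$ for every bounded block sequence, and $T$ is compact.
\end{prop}

\begin{proof}
Let $z$ be a block with range in $(p,q]$ and $\|z\|\le1$, and let $j\in\N$. There is a vector
$z^j$, supported on the pairs $(\gamma,i)$ with $\gamma$ a successor, $p<\gamma\le q$ and
$\ell(i)\le\gamma^-$, such that for all successors $\gamma\le q$ and all $u$
\[
\ip{g_\gamma(u)}{z^j}=
\begin{cases}\ip{g_\gamma(u)}z&\text{if }j(\gamma)\le j,\\0&\text{if }j(\gamma)>j.\end{cases}
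\]
Indeed, both sides vanish for $\gamma\le p$. For $\gamma>p$ the equation determines column
$\gamma$ from the earlier columns.

Chains ending at or before $q$ take values of modulus at most $1$ on $z^j$, and
$\|z^j\|_\infty\le1+\|z^j\|_{[q]}/8$. Hence $\|z^j\|\le3$, and \eqref{e:split} gives
\[
\|z^j\|_{(h)}\le3/m_h\quad(h>j),\qquad\|z-z^j\|_{(h)}\le4/m_h\quad(h\le j).
\]
Now let $(z_k)$ be a block sequence in the unit ball. For fixed $j$, the sequence $(z^j_k)_k$
is a $3m_j$-RIS, so $Tz^j_k\to0$. Choose $j_k\to\infty$ so slowly that $Tz_k^{j_k}\to0$. Then
$(z_k-z_k^{j_k})$ is a $4$-RIS, and so $Tz_k\to0$. It follows that $\|T(I-Q_q)\|\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(1)]
After scaling and a small perturbation, every subsequence of a RIS contains a finite RIS of
length $n_j$, for each $j$. The average of this finite RIS has norm at most $3/m_j$. Hence
every RIS is weakly null. Applying Proposition~\ref{p:test} to functionals shows that the FDD
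is shrinking. The result now follows from Proposition~\ref{p:Linf}.
\end{proof}

In particular, bounded coordinatewise null sequences in $\X$ and in $\X^*$ are weakly null
and weak* null respectively.

\section{Operators on the Space $\X$}

\begin{defn}
A \emph{probe at $x\in K$} is a bounded sequence of operators $f_k\colon L\to\X^*$ such that,
for all $u\in L$ and $a\in\mathcal A$,
\[
f_k(u)\to0\ \text{ weak*},\qquad\|f_k(u)a-f_k(ua_x)\|\to0 .
\]
\end{defn}

By Lemma~\ref{l:mod}, the maps of a sequence of chains over $x$, whose first nodes tend to
infinity, form a probe at $x$. The next lemma is where cocompactness is needed.

\begin{lem}\label{l:cover}
Let $(z_k)$ be weakly null but not norm null. After passing to a subsequence, there are a
probe $(f_k)$ at some point and $v\in L$ such that $\ip{f_k(v)}{z_k}$ has a non-zero limit.
\end{lem}

\begin{proof}
We may assume that $z_k$ is a block of norm $1$ vanishing on $\Gamma_{p_k}$, where
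$p_k\to\infty$. We first find $x_k\in K$, $q_k\ge p_k$, $u_{i_k}\in L_{q_k}$ and operators
$G_k\colon L\to\X^*$ of norm at most $4$ such that
\begin{enumerate}
\item[(i)] $|\ip{G_k(u_{i_k})}{z_k}|\ge1/16$;
\item[(ii)] $G_k(w_k)\to0$ weak* for each bounded sequence $(w_k)$ in $L$;
\item[(iii)] $\|G_k(w)a-G_k(wa_{x_k})\|\to0$, uniformly for $w\in D_{q_k+1}$ and
$a\in B_{q_k}$.
\end{enumerate}
Suppose some coordinate $(\gamma,i)$ of $z_k$ has modulus at least $1/16$. Take $i_k=i$,
$q_k=\max\{\gamma,\ell(i)\}$, $x_k=x_\gamma$ and $G_k=2^{\gamma-q_k}e_\gamma P_{q_k+2}$. Then
$G_k(u_i)=d^*_{\gamma,i}$, each fixed coordinate of $G_k(w_k)$ is $O(2^{-q_k})$, and (iii)
follows from \eqref{e:tail}.

Otherwise $|\ip{g_\xi(u_i)}{z_k}|>3/4$ for some chain $\xi$ and some $i$ with
$\ell(i)\le\xi_0$. Put $i_k=i$ and $q_k=\max\{p_k,\xi_0\}$. Delete the terms with
$\xi_r\le p_k$, which vanish on $z_k$, and the next two terms, which contribute at most $3/16$
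each. What is left is a chain $\eta$ with $\eta_0\ge q_k+2$. Take $G_k=g_\eta$, and let $x_k$
be a point over which $\eta$ lies. Lemma~\ref{l:mod} gives (iii).

Now apply Lemma~\ref{l:flag}(b) to $q_k$, $x_k$ and $i_k$, obtaining $y_k$, $v_k$ and
$\psi_k$. Pass to a subsequence with $y_k\to y$ and $v_k\to v$, and put $f_k=G_k\psi_k$. For
finitely supported $u$ and $a\in\mathcal A$, the difference $f_k(u)a-f_k(ua_y)$ equals
\[
\big[G_k(\psi_ku)a-G_k((\psi_ku)a_{x_k})\big]
+G_k\big[(\psi_ku)a_{x_k}-\psi_k(ua_{y_k})\big]+f_k(ua_{y_k}-ua_y).
\]
All three terms tend to $0$, so $(f_k)$ is a probe at $y$. Since $f_k(v_k)=G_k(u_{i_k})$, a
further subsequence has the required limit.
\end{proof}

\begin{lem}\label{l:node}
Let $(f_k)$ be a probe at $x$, and let $s$ be a node over $x$ of age less than $n_{j(s)}$.
Suppose that either
\begin{enumerate}
\item[(a)] $j(s)$ is even and $\|f_k\|\le1/7$ for all $k$; or
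\item[(b)] $j(s)$ is odd and each $f_k$ is the map of a chain of weight $2s$.
\end{enumerate}
Then there is a probe $(b_k)$ at $x$, with $\|b_k(u)-f_k(u)\|\to0$ for each $u$, such that for
each large $k$ we have $b_k=b_\gamma$ for infinitely many successors $\gamma$ of $s$ lying
over $x$. In case (b), $b_k=f_k$.
\end{lem}

\begin{proof}
In case (a), approximate $(I-Q_s)f_kP_k$ to within $1/k$ by a finite rational matrix $b_k$
with values supported outside $\Gamma_s$. This is possible because the FDD is shrinking. Then
$\|b_k\|\le3/7+1/k$, so by \eqref{e:proj}, for large $k$, condition (N2) holds at all large
stages $\gamma$. In case (b), conditions (N2) and (N4) hold at all large stages.

Choose $x'\in K_0$ with $\rho_s(x',x)\le\ve_s$. For large $k$ we have
$\|b_k(u)a-b_k(ua_x)\|\le\ve_s/4$ on the compact set $D_s\times B_s$. By \eqref{e:proj}, the
same differences are at most $\ve_s$ in $\|\cdot\|_{[\gamma-1]}$ for large $\gamma$. Changing
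$x$ to $x'$ adds at most $\ve_s$, so (N3) holds with $x_\gamma=x'$. A successor of $s$ with
point $x'$ lies over $x$. The request given by $s$, $x'$ and $b_k$ is therefore granted
infinitely often.
\end{proof}

Fix a closed subspace $E$ of $\X$ and an operator $T\colon E\to\X$. A \emph{pair at $x$}
consists of a weakly null sequence $(z_k)$ in $E$ and a probe $(f_k)$ at $x$. It has
\emph{type} $(\vp,\tau)\in L^*\oplus L^*$ if
\[
\ip{f_k(u)}{z_k}\to\vp(u),\qquad\ip{f_k(u)}{Tz_k}\to\tau(u)\qquad(u\in L).
\]
Every pair has a subsequence with a type.

\begin{lem}\label{l:chain}
Fix $j$, $x$ and $(\vp,\tau)$. Suppose that for each node $s$ over $x$, of weight $j$ and age
less than $n_j$, we are given
\begin{itemize}
\item a pair $(z^s_k),(b^s_k)$ at $x$ of type $(\vp,\tau)$, with each $b^s_k$ equal to
$b_\gamma$ for infinitely many successors $\gamma$ of $s$ over $x$;
\item blocks $\bar z^s_k$, with ranges tending to infinity and $\|z^s_k-\bar z^s_k\|\to0$.
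\end{itemize}
Then for each $p$ there are a chain $\xi$ over $x$, of weight $j$ and length $n_j$, with
$\xi_0\ge p$, and indices $k_r$ with the following properties, where
$z_r=z^{\xi_{r-1}}_{k_r}$ and $\bar z_r=\bar z^{\xi_{r-1}}_{k_r}$.
\begin{enumerate}
\item[(a)] $b_{\xi_r}=b^{\xi_{r-1}}_{k_r}$, the block $\bar z_r$ has range in
$(\xi_{r-1},\xi_r]$, and $\sum_r\|z_r-\bar z_r\|\le1/p$.
\item[(b)] For $w=m_jn_j^{-1}\sum z_r$ and $u\in D_p$, both $|\ip{g_\xi(u)}w-\vp(u)|$ and
$|\ip{g_\xi(u)}{Tw}-\tau(u)|$ are at most $1/p$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with a root $\xi_0\ge p$ of weight $j$. Let $\delta>0$ be small, let $u$ range over
$D_p$, and let $S$ be either the inclusion of $E$ or $T$. Given $\xi_{r-1}$, choose $k_r$ so
large that:
\begin{itemize}
\item $\bar z_r$ vanishes on $\Gamma_{\xi_{r-1}}$ and is within $\delta$ of $z_r$;
\item $\ip{b^{\xi_{r-1}}_{k_r}(u)}{Sz_r}$ is within $\delta$ of its limit, $\vp(u)$ or
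$\tau(u)$;
\item $|\ip{g_{\xi_i}(u)}{Sz_r}|\le\delta$ and
$|\ip{b^{\xi_{r-1}}_{k_r}(u)}{Sz_i}|\le\delta$ for $1\le i<r$.
\end{itemize}
Then choose the successor $\xi_r$ over $x$, carrying $b^{\xi_{r-1}}_{k_r}$, so large that
$\bar z_r$ is supported in $\Gamma_{\xi_r}$ and $|\ip{e_{\xi_r}(u)}{Sz_i}|\le\delta$ for
$i\le r$. Now $\ip{g_\xi(u)}{Sw}$ differs from $n_j^{-1}\sum_r\ip{b_{\xi_r}(u)}{Sz_r}$ by at
most $2m_jn_j\delta$, and the lemma follows.
\end{proof}

Let $\T_x(c)$ be the set of types of those pairs at $x$ in which $(z_k)$ is a $c$-RIS and
$\|f_k\|\le1$. Put $\T_x=\bigcup_c\T_x(c)$.

\begin{prop}\label{p:key}
\begin{enumerate}
\item[(i)] $\T_x$ is a linear space. If $\psi\colon y\to x$ is an arrow and
$(\vp,\tau)\in\T_x$, then $(\psi^*\vp,\psi^*\tau)\in\T_y$.
\item[(ii)] If $x_n\to x$, $t_n\in\T_{x_n}(c)$ and $t_n\to t$ weak*, then $t\in\T_x(c)$.
\item[(iii)] If $(\vp,\tau)\in\T_x$ and $\|\vp\|<\alpha$, then $(\vp,\tau)\in\T_x(3\alpha)$.
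In particular $\|\tau\|\le3\|T\|\|\vp\|$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Given two pairs at $x$, pass to a subsequence of the second so sparse that the probe of
each pair tends to zero on the vectors of the other, and on their images under $T$. Add the
vectors, add the probes, and rescale. For the second statement use the probe $(f_k\psi)$.

(ii) The spaces $\X$, $\X^*$ and $L$ are separable, and $\mathcal A$ has countable dimension.
So only countably many limit conditions define a $c$-RIS, a probe and a type. From a pair
realising $t_n$, choose one term meeting the first $n$ of these conditions to within $1/n$.
Since $ua_{x_n}\to ua_x$, the chosen terms form a pair at $x$ of type $t$.

(iii) Multiplying $(\vp,\tau)$ and $\alpha$ by the same positive number, we may assume that
the type is realised by a $\frac12$-RIS $(z_k)$ and a probe of norm at most $1/7$. Perturb
$(z_k)$ to a sequence of blocks $(\bar z_k)$.

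First let $j$ be even. For each relevant node $s$, use $(z_k)$ and the probe given by
Lemma~\ref{l:node}(a). Discard finitely many terms, so that $\|\bar z_k\|\le1$ and
$\|\bar z_k\|_{(h)}\le1/m_h$ for $h\le s$. The blocks selected by Lemma~\ref{l:chain} then
form a finite RIS of length $n_j$. Letting $p\to\infty$, we obtain a new pair at $x$ of type
$(\vp,\tau)$. Its probe consists of maps of chains of weight $j$. Its vectors differ by a
norm null sequence from $j$-exact blocks whose ranges tend to infinity.

Next let $j$ be odd, with $m_j\ge3/\alpha$. For each relevant node $s$, use the pair just
constructed for the even weight $2s$. Lemma~\ref{l:node}(b) applies to it. As
$\|\vp\|<\alpha$ and $D_s$ is compact, after discarding finitely many terms we also have
$|\ip{b^s_k(u)}{\bar z^s_k}|\le\alpha$ for $u\in D_s$. Apply Lemma~\ref{l:chain} with $p=j$.
It gives a chain $\xi^j$ and a vector $w_j\in E$. The latter is within $1/j$ of a block
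$\bar w_j$ which vanishes on $\Gamma_j$, and Lemma~\ref{l:dep} shows that
\[
\|\bar w_j\|\le3\alpha,\qquad\|\bar w_j\|_{(h)}\le3\alpha/m_h\quad(h<j).
\]
As $j\to\infty$ through odd values, $(w_j)$ is thus a $3\alpha$-RIS. With the probe
$(g_{\xi^j})$ it has type $(\vp,\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(2)]
Let $(z_k)$ be weakly null, let $(f_k)$ be a probe at $x$, and suppose
$\ip{f_k(u)}{z_k}\to\vp(u)$ for all $u$. If $a\in A$ and $S$ is any operator in the class
$\theta(a)$, then
\begin{equation}\label{e:symbol}
\ip{f_k(u)}{Sz_k}\to\vp(ua_x).
\end{equation}
For $a\in\mathcal A$ this follows from the definition of a probe, and the general case follows
by continuity of $\theta$.

Every $x\in K$ and $\vp\in L^*$ arise in this way. Choose roots $\gamma_k\to\infty$ with
$x_{\gamma_k}\to x$, and put
\[
z_k=\sum_{\ell(i)\le\gamma_k}\vp(u_i)d_{\gamma_k,i},\qquad f_k=e_{\gamma_k}P_{\gamma_k}.
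\]
By \eqref{e:tail}, $(f_k)$ is a probe at $x$ of norm at most $1$. No chain ending at or before
$\gamma_k$ acts on $z_k$, so by \eqref{e:split} and \eqref{e:top} the sequence $(z_k)$ is a
$2\|\vp\|$-RIS. Now \eqref{e:symbol} gives $\|\theta(a)\|\ge\|a\|/2$.

It remains to show that $\theta$ is onto. Let $T\in\mathcal L(\X)$ and take $E=\X$. By the
last paragraph and Proposition~\ref{p:key}, $\T_x$ is the graph of an operator $\sigma_x$ on
$L^*$ of norm at most $3\|T\|$. Parts (ii) and (iii) of that proposition show that
\begin{equation}\label{e:cont}
\sigma_{x_n}\vp_n\to\sigma_x\vp\ \text{ weak*}\quad
\text{whenever }x_n\to x\text{ and }\vp_n\to\vp\text{ weak*}.
\end{equation}
Taking $x_n=x$, and using the separability of $L$, we see that $\sigma_x$ is an adjoint, say
$(\sigma_x\vp)(u)=\vp(ua_x)$.

Let $x_n\to x$ and $u\in L$, and choose norm one functionals $\vp_n$ norming
$ua_{x_n}-ua_x$. Along any weak* convergent subsequence of $(\vp_n)$, \eqref{e:cont} shows
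that $\vp_n(ua_{x_n})$ and $\vp_n(ua_x)$ have the same limit. So $ua_{x_n}\to ua_x$. By
Proposition~\ref{p:key}(i), $\sigma_y\psi^*=\psi^*\sigma_x$ for each arrow
$\psi\colon y\to x$. Hence $a=(a_x)$ belongs to $A$.

Let $S$ be in the class $\theta(a)$. By \eqref{e:symbol}, $\ip{f_k(u)}{(T-S)z_k}\to0$ for
every RIS, every probe and every $u$. Lemma~\ref{l:cover} then shows that $(T-S)z_k\to0$ for
every RIS, and $T-S$ is compact by Proposition~\ref{p:test}.
\end{proof}

\section{The HI Property}

\begin{lem}\label{l:exist}
Every closed infinite dimensional subspace $E$ of $\X$ contains a RIS which is not norm null.
\end{lem}

\begin{proof}
Since $\X^*$ is separable, $E$ contains a weakly null sequence of vectors of norm $1/2$. By
Lemma~\ref{l:cover}, a subsequence forms a pair with a probe of norm at most $1/7$, whose type
(for $T=0$) has $\vp\ne0$. Put $\delta=\|\vp\|/2$.

Let $j$ be large and even. Lemmas~\ref{l:node}(a) and~\ref{l:chain}, with $p\ge m_j$ large,
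give successive blocks $\bar z_1,\dots,\bar z_{n_j}$ of norm at most $1$, vanishing on
$\Gamma_j$, such that
\[
\sum_r\operatorname{dist}(\bar z_r,E)\le1/m_j,\qquad
\Big\|n_j^{-1}\sum_r\bar z_r\Big\|\ge\delta/m_j .
\]
Write $n_j=\nu^l$, with $\nu=6n_{j-1}$ and $l=3m_j$. For $0\le i\le l$, divide the blocks into
consecutive groups of $\nu^i$, and let $\mu_i$ be the largest norm of the average of a group.
Then $1\ge\mu_0\ge\dots\ge\mu_l\ge\delta/m_j>2^{-l}$, so $\mu_{i+1}\ge\mu_i/2$ for some $i$.

Dividing an average of norm $\mu_{i+1}$ by $\mu_i$, we obtain a block $w_j$ with
$\|w_j\|\ge1/2$ which is the average of $\nu$ successive blocks of norm at most $1$. Its
distance from $E$ is at most $1/(\delta\nu)$, and \eqref{e:pieces} gives
$\|w_j\|_{(h)}\le2n_h/\nu+1/m_h$. As $j\to\infty$, a small perturbation of $(w_j)$ is the
required RIS.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(3)]
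For a closed infinite dimensional subspace $E$, let $N_x(E)$ be the set of first coordinates
of $\T_x$, formed with $T=0$. By Proposition~\ref{p:key}, $(N_x(E))_{x\in K}$ is an invariant
family. It is non-zero by Lemmas~\ref{l:exist} and~\ref{l:cover}.

Suppose that $E=E_1\oplus E_2$ is a topological direct sum of closed infinite dimensional
subspaces, and let $T\colon E\to\X$ be the projection onto $E_1$ along $E_2$. By hypothesis,
there are $x\in K$ and a non-zero $\vp\in N_x(E_1)\cap N_x(E_2)$. For this $E$ and $T$, the
space $\T_x$ contains both $(\vp,\vp)$ and $(\vp,0)$, and hence $(0,\vp)$. This contradicts
Proposition~\ref{p:key}(iii).
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{t:intro} decides which algebras are Calkin algebras of $\ell_1$ preduals within
several classes, and shows that separability alone is not enough, even for commutative local
algebras. It falls short of a description of all separable Calkin algebras of $\ell_1$
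preduals. In particular, we do not know whether part (1) extends to every algebra isomorphic
to $L_1[0,1]$ as a Banach space. Our isomorphism satisfies
$\|a\|/2\le\|\theta(a)\|\le16\|a\|$. We have not shown that it can be made isometric, as
Tarbard's is for $\ell_1(\N_0)$.

\end{document}
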